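\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dint}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title{\bf A sharp de Finetti theorem for permutation invariant convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
Diaconis and Freedman proved that $k$ out of $N$ exchangeable random variables are close to a mixture of i.i.d.\ sequences when $k=o(\sqrt N)$. They also collected examples in which $k$ may be far larger, and asked for a theory explaining them. We show that the error in the finite de Finetti theorem is controlled by the metric entropy of the conditional laws of a single coordinate, and we use this to find the exact range of the theorem under convexity. For every exchangeable log-concave measure on $\R^N$, in particular for every permutation invariant convex body, any $k=o(N^{9/10})$ coordinates are close in total variation to a mixture of i.i.d.\ Gibbs sequences. The exponent $9/10$ is optimal, and the worst-case distance to the set of mixtures has exact order $\min\{1,k^2/N,k/N^{9/10}\}$. For coordinates in $\R^d$, $d\ge2$, the optimal exponent is $\frac12+\frac1{d+1}$. For intersections of $r$ convex generalized Orlicz balls we obtain the bound $14\sqrt r\,k/N$, whatever the potentials and radii.
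\end{abstract}

\section{Introduction}

\subsection{The Maxwell principle and de Finetti's theorem}

Let $\mu$ be the law of an exchangeable vector $(X_1,\dots,X_N)$, and write $\mu^{N\to k}$ for the law of its first $k$ coordinates. If $\pi$ is the law of a random probability measure, put
\[
\pi^{(k)}:=\int\nu^{\otimes k}\,\pi(\dint\nu).
\]
We call such a measure a \emph{mixture}. With the normalisation $\|P-Q\|:=2\sup_A|P(A)-Q(A)|$, the finite de Finetti theorem of Diaconis and Freedman \cite{DF80} states that
\begin{equation}\label{eq:DF}
\Delta_k(\mu):=\inf_\pi\big\|\mu^{N\to k}-\pi^{(k)}\big\|\le\frac{k(k-1)}N .
\end{equation}
Sampling without replacement from $N$ distinct objects shows that the range $k=o(\sqrt N)$ cannot be enlarged in general.

The classical examples behave much better. By the Maxwell principle, $k$ coordinates of a uniform point on the sphere are within $O(k/N)$ of independent Gaussians. In \emph{A dozen de Finetti-style results in search of a theory} \cite{DF87}, Diaconis and Freedman found this rate for the sphere, the simplex and several other models, and asked for the general theorem behind it. Subsequent answers have treated one family at a time: smooth exponential families \cite{DF88}, $\ell_p^N$ spheres \cite{RR,NR}, and the generalized Orlicz balls
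\[
B^N_{\phi,t}=\Big\{x\in\R^N:\sum_{i=1}^N\phi(x_i)\le tN\Big\}
\]
of Johnston and Prochno \cite{JP}. For $t$ below a critical value, the latter authors compare $k$ coordinates with independent samples from a Gibbs density proportional to $e^{-\beta\phi}$, and obtain the error $C(\phi,t)k/N$. All of these works rely on a one-dimensional sufficient statistic. A general permutation invariant convex body has no such statistic, even if we allow any bounded number of dimensions.

\subsection{A brief statement of our main result}

We find that convexity alone takes the de Finetti theorem most of the way from $\sqrt N$ to $N$, and we determine where it stops.
\begin{itemize}
\item If $k=o(N^{9/10})$, then $k$ coordinates of a uniform point in \emph{any} permutation invariant convex body in $\R^N$ are asymptotically indistinguishable from independent samples of a Gibbs density $e^{-\phi}$, where $\phi$ is a random convex potential.
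\item If $k/N^{9/10}\to\infty$, there are $1$-symmetric convex bodies for which these coordinates are asymptotically singular with respect to every mixture.
\end{itemize}
Here $1$-symmetric means invariant under permutations and sign changes of the coordinates. Thus the Gibbs laws which arise from Orlicz balls are, up to mixing, the only local behaviour that a permutation invariant convex body can have.

\subsection{Main results}

We allow each coordinate to lie in $\R^d$. Write $D(\cdot\|\cdot)$ for relative entropy, and recall Pinsker's inequality $\|P-Q\|^2\le2D(P\|Q)$. Set
\[
M_d(N):=\begin{cases}N^{1/5}&:d=1,\\ N^{(d-1)/(d+1)}&:d\ge2,\end{cases}
\qquad
M_d^+(N):=\begin{cases}M_d(N)&:d\ne2,\\ M_2(N)\log N&:d=2.\end{cases}
\]
Throughout, $c,C\in(0,\infty)$ are constants depending only on $d$, and `$N$ large' means larger than such a constant.

\begin{thmalpha}\label{thm:A}
Let $d\ge1$ and let $N$ be large.
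\begin{enumerate}
\item[(i)] Let $\mu$ be an exchangeable log-concave probability measure on $(\R^d)^N$ such that $\Cov(X_1-X_2)$ is invertible. Then there is a law $\pi$ on the log-concave densities on $\R^d$ such that for all $2\le k\le N/5$,
\[
D\big(\mu^{N\to k}\,\big\|\,\pi^{(k)}\big)\le C M_d^+(N)\frac{k^2}{N^2}.
\]
\item[(ii)] For every $2\le k\le N$ there is a permutation invariant convex body in $(\R^d)^N$ whose uniform measure $\mu$ satisfies, for every $\pi$,
\[
D\big(\mu^{N\to k}\,\big\|\,\pi^{(k)}\big)\ge cM_d(N)\frac{k^2}{N^2},\qquad
\big\|\mu^{N\to k}-\pi^{(k)}\big\|\ge2-2\exp\Big(-cM_d(N)\frac{k^2}{N^2}\Big).
\]
For $d=1$ the body may be taken to be $1$-symmetric.
\end{enumerate}
\end{thmalpha}

The invertibility assumption holds whenever $\mu$ has a density, and also for the uniform measure on the simplex. By Theorem \ref{thm:A}, $\Delta_k(\mu)$ tends to zero uniformly over these measures if and only if
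\[
k=o\big(N^{9/10}\big)\quad(d=1),\qquad\qquad k=o\big(N^{\frac12+\frac1{d+1}}\big)\quad(d\ge3).
\]
For $d=2$ the threshold lies between $N^{5/6}/\sqrt{\log N}$ and $N^{5/6}$; we do not close this logarithmic gap. For $d=1$ we can also determine the total variation distance for every $k$.

\begin{thmalpha}\label{thm:B}
For $N$ large and all $2\le k\le N$,
\[
c\min\Big\{1,\frac{k^2}N,\frac k{N^{9/10}}\Big\}\le\sup_\mu\Delta_k(\mu)\le C\min\Big\{1,\frac{k^2}N,\frac k{N^{9/10}}\Big\}.
\]
The supremum may be taken either over all exchangeable log-concave probability measures on $\R^N$, or only over uniform measures on $1$-symmetric convex bodies.
\end{thmalpha}

\begin{rmk}
Mixtures cannot be replaced by product measures here. A vector with density proportional to $\exp(-\max_i|x_i|)$ can be written as $RU$, where $U$ is uniform on $[-1,1]^N$ and $R$ is an independent Gamma variable with shape $N+1$. The maxima of two disjoint groups of $k/2$ coordinates are both within $O(N/k)$ of $R$ in probability, while $R$ fluctuates on the scale $\sqrt N$. For $k\gg\sqrt N$ these maxima are therefore far from independent.
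\end{rmk}

The upper bounds come from a general inequality, in which convexity plays no part. Random variables take values in standard Borel spaces, and $I$ denotes mutual information.

\begin{thmalpha}\label{thm:C}
Let $X_1,\dots,X_{4m}$ be conditionally exchangeable given $Z$. Put $A=(X_1,\dots,X_m)$ and $B=(X_{m+1},\dots,X_{4m})$, and let $W$ be any measurable function of $(B,Z)$. Let $\pi$ be the law of the random measure $\law(X_{a+1}\mid Z,X_1,\dots,X_a)$, where $a$ is chosen independently and uniformly from $\{m,\dots,2m-1\}$. Then for $2\le k\le m$,
\[
D\big(\law(X_1,\dots,X_k)\,\big\|\,\pi^{(k)}\big)\le\frac{k(k-1)}{2m^2}\,\mathcal R,
\qquad \mathcal R:=I(A;W\mid Z)+m\,I(X_1;B\mid W,Z).
\]
\end{thmalpha}

To read this inequality, take $Z$ constant and suppose that $\law(X_1\mid B)$ always lies in a class $\mathcal F$. Suppose also that there are $e^{H(\varepsilon)}$ probability measures such that each $p\in\mathcal F$ satisfies $D(p\|q)\le\varepsilon^2$ for one of them, $q$. Choosing $W$ to be this $q$ gives
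\begin{equation}\label{eq:YB}
\mathcal R\le H(\varepsilon)+m\varepsilon^2 .
\end{equation}
After optimising in $\varepsilon$ and dividing by $m$, this is the bound of Yang and Barron \cite{YB} for the risk of estimating a member of $\mathcal F$ from $m$ independent samples. So the de Finetti error is small whenever the conditional laws belong to a class which is easy to estimate. For example, suppose that $\mu$ lives on $[0,1]^N$, and that the conditional densities of one coordinate given all the others are $L$-Lipschitz and bounded below by $1/L$, with $L$ fixed. These properties are preserved by mixing, and they give $H(\varepsilon)=O(1/\varepsilon)$. Hence $k=o(N^{5/6})$ is admissible.

The choice $W=B$ instead gives the rate $k/N$ of Diaconis and Freedman when there are finitely many constraints.

\begin{thmalpha}\label{thm:D}
Let $t\in\R^r$, and let $\mu$ be of one of the following two kinds.
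\begin{enumerate}
\item[(i)] The functions $\phi_1,\dots,\phi_r:\R^d\to(-\infty,\infty]$ are convex with $\int e^{-(\phi_1+\dots+\phi_r)}<\infty$, and $\mu$ is uniform on
\[
\Big\{x\in(\R^d)^N:\sum_{i=1}^N\phi_l(x_i)\le t_l\text{ for }l=1,\dots,r\Big\}.
\]
We assume that these inequalities are all strict on a set of positive measure.
\item[(ii)] The variables $Y_i$ are i.i.d., $\phi$ is a statistic with values in $\R^r$ such that $\sum_{i\le n}\phi(Y_i)$ has a log-concave density for all $n\ge N/5$, and $\mu$ is the law of $(Y_1,\dots,Y_N)$ given $\sum_{i\le N}\phi(Y_i)=t$. In this case the conclusion is for almost every $t$.
\end{enumerate}
Then there is a $\pi$ such that
\[
D\big(\mu^{N\to k}\,\big\|\,\pi^{(k)}\big)\le98\,r\frac{k^2}{N^2}\quad(2\le k\le N/5),\qquad
\big\|\mu^{N\to k}-\pi^{(k)}\big\|\le14\sqrt r\,\frac kN\quad(2\le k\le N).
\]
\end{thmalpha}

Case (ii) contains the sphere, the simplex and the cone measure on $\ell_p^N$ spheres for $N\ge5p$. The linear dependence on $r$ in the entropy bound is optimal; see Remark \ref{rmk:r}. Unlike \cite{DF87,JP}, Theorem \ref{thm:D} does not identify the approximating law with one prescribed Gibbs product. In exchange, it is uniform in the potentials and the radii.

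\subsection{Further discussion}

For an alphabet of size $M$, Stam \cite{Stam} proved a relative entropy bound of order $Mk^2/N^2$ for $k\le N/2$; see also \cite{GJK}. Theorem \ref{thm:A} says that a log-concave vector in $\R^N$ behaves, in the worst case, as though its alphabet had $N^{1/5}$ letters. Han and Niles-Weed \cite{HNW,HNW2} obtain bounds of order $k^2/N^2$ for a different class, the mixtures over permutations of product measures. Kolesnikov and Zaev \cite{KZ} study infinite exchangeable log-concave sequences. Arnese and Lacker \cite{AL} compare typical coordinate marginals of log-concave measures with products, without exchangeability, for $k$ at most of order $\sqrt N$. We know of no earlier improvement on \eqref{eq:DF} valid for all permutation invariant convex bodies.

The proof of Theorem \ref{thm:C} has two halves. Conditioning on a random number of coordinates is a known device, due in this context to Brand\~ao and Harrow \cite{BH} and to Berta, Gavalakis and Kontoyiannis \cite{BGK}. In \cite{BGK} it gives $k^2/N$ times an information which is then bounded by a constant. The second half shows that, once a positive proportion of the coordinates has been revealed, the information that remains is only of order $\mathcal R/N$. It adapts the covering argument of \cite{YB} to dependent observations.

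The quantity $M_d(N)/N$ is, up to logarithms, the minimax squared Hellinger risk for log-concave density estimation \cite{KS,KDR}. We use the bracketing bounds of Kim and Samworth \cite{KS} for $d\le3$. Our counterexamples are built from small bumps and from pairs of caps, shapes which also appear in their statistical lower bound. They are used differently here. We couple the $N$ points by convex constraints which make them repel one another in each of $M_d(N)$ cells, and we detect the repulsion by a test which is valid against all mixtures at once.

\subsection{Overview}
\begin{itemize}
\item In Section \ref{sec:entropy} we prove Theorem \ref{thm:C} and state a covering lemma.
\item In Section \ref{sec:test} we construct the test against mixtures.
\item In Section \ref{sec:upper} we prove the upper bounds in Theorems \ref{thm:A} and \ref{thm:B}.
\item In Section \ref{sec:lower} we prove the matching lower bounds.
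\item In Section \ref{sec:D} we prove Theorem \ref{thm:D}.
\item The appendix contains the proof of the covering lemma for $d\ge4$.
\end{itemize}

\section{Relative entropy and conditional laws}\label{sec:entropy}

\subsection{Proof of Theorem \ref{thm:C}}

We may assume that $\mathcal R<\infty$. For $0\le j\le3m$ define
\[
J_j:=I(X_{j+1};X_1,\dots,X_j\mid Z).
\]
By exchangeability, $J_j$ is the conditional information between any one coordinate and any $j$ others. In particular it is nondecreasing in $j$.

Put $\eta:=I(X_1;B\mid W,Z)$ and let $0\le j<m$. Since $W$ is a function of $(B,Z)$, and the coordinates of $A$ are exchangeable given $(B,Z)$, the chain rule gives
\[
J_{3m}=I(X_{j+1};B\mid Z)=I(X_{j+1};W\mid Z)+\eta .
\]
This shows that $J_{3m}$ is finite. Moreover,
\[
I(X_{j+1};W\mid Z)\le I(X_{j+1};W,X_1,\dots,X_j\mid Z)=J_j+I(X_{j+1};W\mid Z,X_1,\dots,X_j).
\]
The last terms sum over $j$ to $I(A;W\mid Z)$. Therefore
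\begin{equation}\label{eq:flat}
m(J_{3m}-J_m)\le\sum_{j=0}^{m-1}(J_{3m}-J_j)\le I(A;W\mid Z)+m\eta=\mathcal R .
\end{equation}

Now let $\mathcal G_a:=\sigma(Z,X_1,\dots,X_a)$ and $\nu_a:=\law(X_{a+1}\mid\mathcal G_a)$. Each of $X_{a+1},\dots,X_{a+k}$ has conditional law $\nu_a$, so the chain rule yields
\begin{align*}
\Theta_a&:=\E\,D\big(\law(X_{a+1},\dots,X_{a+k}\mid\mathcal G_a)\,\big\|\,\nu_a^{\otimes k}\big)\\
&\phantom{:}=\sum_{i=1}^{k-1}I(X_{a+i+1};X_{a+1},\dots,X_{a+i}\mid\mathcal G_a)=\sum_{i=1}^{k-1}(J_{a+i}-J_a).
\end{align*}
For $i<k\le m$, telescoping gives
\[
\sum_{a=m}^{2m-1}(J_{a+i}-J_a)=\sum_{l=0}^{i-1}(J_{2m+l}-J_{m+l})\le i\,(J_{3m}-J_m).
\]
By \eqref{eq:flat}, the average of $\Theta_a$ over $m\le a<2m$ is at most $k(k-1)\mathcal R/(2m^2)$. The conditional laws in the definition of $\Theta_a$ average to $\law(X_1,\dots,X_k)$, and the measures $\nu_a^{\otimes k}$ average to $\pi^{(k)}$. Joint convexity of relative entropy completes the proof. \qed

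\medskip
We record a standard fact, which also justifies \eqref{eq:YB}. If $q$ is a probability measure depending only on $(W,Z)$, then
\begin{equation}\label{eq:golden}
I(X_1;B\mid W,Z)\le\E\,D\big(\law(X_1\mid B,Z)\,\big\|\,q\big).
\end{equation}
Indeed, the right-hand side equals the left-hand side plus $\E\,D(\law(X_1\mid W,Z)\|q)$.

\subsection{Covering log-concave densities}

We use freely that linear images and conditional laws of log-concave measures are log-concave, and that such a measure has a log-concave density if its covariance is invertible \cite{Borell,Prekopa}. We also use the envelope bound \cite[Corollary 6]{KS}: log-concave densities on $\R^n$ whose means are bounded, and whose covariance eigenvalues are bounded above and away from zero, satisfy
\begin{equation}\label{eq:env}
p(x)\le C'e^{-c'|x|},
\end{equation}
with $c',C'$ depending only on $n$ and these bounds.

For $\eta\in(0,1)$, let $\mathcal F_{d,\eta}$ be the class of upper semicontinuous log-concave densities on $\R^d$ with mean of norm at most $1$ and covariance eigenvalues in $[1-\eta,1+\eta]$. Put
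\[
H_1(\varepsilon):=\varepsilon^{-1/2},\qquad H_2(\varepsilon):=\varepsilon^{-1}\log^{3/2}(1/\varepsilon),\qquad H_d(\varepsilon):=\varepsilon^{-(d-1)}\quad(d\ge3).
\]

\begin{lemma}\label{lem:cover}
There is an $\eta=\eta(d)\in(0,1)$ with the following property. For every $\varepsilon\in(0,1/2]$ there is a set $\mathcal Q_\varepsilon$ of at most $e^{CH_d(\varepsilon)}$ probability densities such that every $p\in\mathcal F_{d,\eta}$ satisfies $D(p\|q)\le C\varepsilon^2$ for some $q\in\mathcal Q_\varepsilon$.
\end{lemma}

\begin{proof}
There is a set of at most $e^{CH_d(\varepsilon)}$ integrable functions such that every $p\in\mathcal F_{d,\eta}$ satisfies, for one of them,
\begin{equation}\label{eq:bracket}
p\le u\qquad\text{and}\qquad\int(\sqrt u-\sqrt p)^2\le C\varepsilon^2 .
\end{equation}
For $d\le3$ and a suitable $\eta$, this is the Hellinger bracketing bound of Kim and Samworth \cite[Theorem 8(i)]{KS}. For $d\ge4$ it is proved in the appendix.

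Put $q:=u/\int u$ and $w:=\sqrt{p/u}\le1$. Using $\log z\le z-1$ twice,
\[
D(p\|q)\le\int\Big(p\log\frac pu-p+u\Big)=\int u\,(2w^2\log w-w^2+1)\le\int u\,(1-w)^2(1+2w).
\]
The last integral is at most $3\int(\sqrt u-\sqrt p)^2$.
\end{proof}

\section{A test against all mixtures}\label{sec:test}

Fix disjoint Borel sets $A_1,\dots,A_M\subset\R^d$, called \emph{cells}, and a real Borel function $y$ on their union. The \emph{label} of a point is the cell containing it, if there is one.

Given $(x_1,\dots,x_k)$, let $n_j$ be the number of coordinates in $A_j$ and put $r_j:=\lfloor n_j/2\rfloor$. List the coordinates in $A_j$ by increasing index. Let $S_j$ be the sum of $y$ over the first $r_j$ of them, and $S_j'$ the sum over the next $r_j$. With the convention $\sgn(0)=1$, define
\[
T_j:=\sgn(S_j)\sgn(S_j')\quad\text{if }r_j\ge1,\qquad T_j:=0\quad\text{if }r_j=0 .
\]
Under any product measure $\nu^{\otimes k}$, conditionally on the labels, the cells are independent and $S_j,S_j'$ are i.i.d. The conditional mean of $T_j$ is then a square. Thus
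\begin{equation}\label{eq:positive}
\text{under $\nu^{\otimes k}$, given the labels, the $T_j$ are independent with nonnegative means.}
\end{equation}

\begin{lemma}\label{lem:test}
Let $\lambda_0,\lambda_1,\ldots\in[0,1/2]$ and $G:=\prod_{j}(1-\lambda_{r_j}T_j)$. If a probability measure $P$ on $(\R^d)^k$ satisfies $\E_P[1/G]\le e^{-s}$, then for every mixture $Q$,
\[
D(P\|Q)\ge s\qquad\text{and}\qquad\|P-Q\|\ge2-2e^{-s/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:positive}, $\E_QG\le1$. By Cauchy--Schwarz,
\[
\rho:=\int\sqrt{\dint P\,\dint Q}\le\big(\E_P[1/G]\,\E_QG\big)^{1/2}\le e^{-s/2}.
\]
Now use the standard inequalities $D(P\|Q)\ge-2\log\rho$ and $\|P-Q\|\ge2-2\rho$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $I_1,\dots,I_U$ be disjoint subsets of an $N$-element set, of sizes $N_j\ge2$. Let $n_j$ be the number of elements of $I_j$ in a uniformly random $k$-element subset. For $\alpha\in[0,1]$,
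\[
\E\prod_{j=1}^U\Big(1-\alpha\frac{n_j(n_j-1)}{N_j(N_j-1)}\Big)\le\exp\Big(-\alpha U\frac{k(k-1)}{N^2}\Big).
\]
\end{lemma}

\begin{proof}
The inclusion indicators of a uniformly random $k$-element subset are negatively associated \cite{JDP}. The factors are nonnegative nonincreasing functions of disjoint groups of indicators, so the expectation of the product is at most the product of the expectations. Each of these equals $1-\alpha k(k-1)/(N(N-1))$.
\end{proof}

When $(X_1,\dots,X_N)$ is exchangeable we write $N_j$ for the number of all $N$ coordinates in $A_j$, whereas $n_j,r_j,T_j$ always refer to the first $k$. Given the totals $(N_j)$, the labels are arranged uniformly at random, so the $n_j$ are distributed as in Lemma \ref{lem:sample}.

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}: the upper bounds}\label{sec:upper}

Let $\mu$ be as in Theorem \ref{thm:A}(i). Applying the same linear map to each coordinate, we may assume that $\Cov(X_1-X_2)=2I_d$. The matrix $\Gamma:=\Cov(X_1,X_2)$ is symmetric by exchangeability, and $\Cov(X_1)=I_d+\Gamma$. Hence the covariance of $(X_1,\dots,X_n)$ has the eigenvalue $1$ and the eigenvalues of $I_d+n\Gamma$. Since $I_d+N\Gamma\succeq0$, it is invertible for $n<N$. So any $N-1$ coordinates have a log-concave joint density.

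Put $m:=\lfloor N/5\rfloor\ge d+1$ and $Z:=X_{4m+1}$, and take $A,B,\pi$ as in Theorem \ref{thm:C}. Then $\pi$ is carried by log-concave densities. Let $p$ be the conditional density of $X_1$ given $(B,Z)$, with mean $b$ and covariance $S$. We first control $b$ and $S$, then encode $p$, and finally optimise.

\subsection{Step 1: location and scale}

Let $\kappa\ge1$ be the smallest integer such that $2^{-\kappa}I_d\preceq S\preceq2^\kappa I_d$ and $|b-Z|\le2^\kappa$.

\begin{lemma}\label{lem:kappa}
We have $\E\kappa\le C$.
\end{lemma}

\begin{proof}
Put $\Lambda:=1+\Tr S+|b-Z|^2$, so that $\E\Lambda=1+\E|X_1-Z|^2=1+2d$. The eigenvalues of $S$ lie between $\det S/\Lambda^{d-1}$ and $\Lambda$, and $\det S\le\Lambda^d$. It follows that
\[
\kappa\le1+\log_2\big(\Lambda^{d+1}/\det S\big).
\]
It remains to show that $\E\log\det S\ge-C$.

Let $Y$ be the $d\times d$ matrix with columns $Y_i:=X_{i+1}-X_1$. Given $(B,Z)$, each of $X_1,\dots,X_{d+1}$ has density $p$, so $\E|S^{-1/2}Y_i|^2\le4d$. By the inequalities of Hadamard and Jensen,
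\[
\E\log|\det Y|\le\tfrac12\E\log\det S+\sum_{i=1}^d\E\log|S^{-1/2}Y_i|\le\tfrac12\E\log\det S+C .
\]
On the other hand, $Y$ is a centred log-concave vector in $\R^{d^2}$ whose covariance has eigenvalues $1$ and $d+1$ only. Its density therefore satisfies \eqref{eq:env}. The logarithm of the absolute value of a nonzero polynomial is integrable against $e^{-c|y|}$, so $\E\log|\det Y|\ge-C$.
\end{proof}

\subsection{Step 2: encoding the conditional density}

Let $\theta>0$ be a small constant depending on $d$. Round the entries of $S$ and of $b-Z$ to the nearest multiples of $\theta2^{-\kappa}$, and call the results $\hat S$ and $\hat b$. Then
\[
(1-d\theta)S\preceq\hat S\preceq(1+d\theta)S,\qquad\big|\hat S^{-1/2}(b-Z-\hat b)\big|\le1 .
\]
If $\theta$ is small enough, the conditional density $\tilde p$ of $\hat S^{-1/2}(X_1-Z-\hat b)$ given $(B,Z)$ therefore lies in the class $\mathcal F_{d,\eta}$ of Lemma \ref{lem:cover}. Let $q$ be the first element of $\mathcal Q_\varepsilon$ with $D(\tilde p\|q)\le C\varepsilon^2$, and define
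\[
W:=(\kappa,\hat S,\hat b,q).
\]
The image of $q$ under $x\mapsto Z+\hat b+\hat S^{1/2}x$ depends only on $(W,Z)$. By \eqref{eq:golden} and the affine invariance of relative entropy,
\[
I(X_1;B\mid W,Z)\le C\varepsilon^2 .
\]
Comparison with the distribution $(2^{-j})_{j\ge1}$ shows that the Shannon entropy of $\kappa$ is at most $\E\kappa$. Given $\kappa$, the pair $(\hat S,\hat b)$ takes at most $e^{C\kappa}$ values. By Lemma \ref{lem:kappa}, the Shannon entropy of $W$, and hence also $I(A;W\mid Z)$, is at most $C+CH_d(\varepsilon)$.

\subsection{Step 3: conclusion}

We have shown that $\mathcal R\le C(1+H_d(\varepsilon)+N\varepsilon^2)$. Choose
\[
\varepsilon=N^{-2/5}\quad(d=1),\qquad\varepsilon=N^{-1/3}\sqrt{\log N}\quad(d=2),\qquad\varepsilon=N^{-1/(d+1)}\quad(d\ge3).
\]
Then $\mathcal R\le CM_d^+(N)$, and Theorem \ref{thm:C} gives Theorem \ref{thm:A}(i).

Now let $d=1$. If $X_1-X_2$ has variance zero, then all coordinates are equal and $\mu$ is itself a mixture. Otherwise Pinsker's inequality gives $\Delta_k(\mu)\le Ck/N^{9/10}$ for $k\le N/5$, and this bound is trivial for larger $k$. Together with \eqref{eq:DF}, this proves the upper bound in Theorem \ref{thm:B}. \qed

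\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}: the lower bounds}\label{sec:lower}

\subsection{The construction for $d=1$}

Let $\nu$ be the probability measure on $[-1,1]$ with density proportional to $e^{-|x|-x^2/2}$, and let $F(s):=\nu([-s,s])$. For a small universal constant $c_0$ put
\[
M:=\lfloor c_0N^{1/5}\rfloor,\qquad\tau:=\sqrt{M/N}.
\]
The cells are $A_j:=\{x\in[-1,1]:j-1\le MF(|x|)<j\}$, each of $\nu$-measure $1/M$. Let
\[
y(x):=\sin^3\big(2\pi MF(|x|)\big),\qquad y_j:=y\ind_{A_j}.
\]
On $[0,1]$ each $y_j$ is of class $C^2$, with $|y_j'|\le CM$ and $|y_j''|\le CM^2$. Let $\mu$ have density proportional to $e^{-V}$ on $[-1,1]^N$, where
\[
V(x):=\sum_{i=1}^N\Big(|x_i|+\frac{x_i^2}2\Big)+\sum_{j=1}^M\log\cosh\Big(\tau\sum_{i=1}^Ny_j(x_i)\Big).
\]
The function $\log\cosh$ is convex and $1$-Lipschitz, and the cells are disjoint. Hence on $[0,1]^N$,
\[
\partial_iV\ge1-C\tau M,\qquad\nabla^2V\succeq(1-C\tau M^2)I_N .
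\]
Since $\tau M^2\le c_0^{5/2}$, we can fix $c_0$ so that $V$ is convex and increasing in each coordinate there. As $V$ depends only on $(|x_1|,\dots,|x_N|)$, it is convex on $[-1,1]^N$.

The identity $e^{-V}=\int e^{-s}\ind_{\{V\le s\}}\,\dint s$ shows that $\mu$ is an average of uniform measures on the $1$-symmetric convex bodies $\{V\le s\}$. Consequently,
\begin{equation}\label{eq:bodies}
\text{for each bounded $f$, the uniform measure on one of these bodies has }\E f\le\E_\mu f .
\end{equation}

Call the labels of $X_1,\dots,X_N$ \emph{good} if $1/2\le\tau^2N_j\le2$ for all $j$. Using $\log\cosh s\le s^2/2$, $\int y_j\,\dint\nu=0$, $\int y_j^2\,\dint\nu\le1/M$ and Jensen's inequality,
\[
\int\prod_{j}\sech\Big(\tau\sum_iy_j(x_i)\Big)\,\nu^{\otimes N}(\dint x)\ge e^{-\tau^2N/2}=e^{-M/2}.
\]
Thus $\dint\mu/\dint\nu^{\otimes N}\le e^{M/2}$, and the Chernoff bound for binomial variables gives
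\begin{equation}\label{eq:bad}
\mu(\text{the labels are not good})\le2Me^{M/2-N/(8M)}\le e^{-cN^{4/5}}.
\end{equation}

The next lemma expresses the repulsion within a cell.

\begin{lemma}\label{lem:repel}
There is a universal $c_1\in(0,1]$ such that the following holds for $N$ large. Under $\mu$, given good labels of all $N$ coordinates, the $T_j$ are independent and have means at most $-c_1\tau^2r_j$.
\end{lemma}

\begin{proof}
Given the labels, the density factorises over the cells, which proves independence. Fix a cell with $r:=r_j\ge1$ and put $L:=N_j$. The $L$ values of $y$ in this cell have the law of independent copies of $\zeta:=\sin^3(2\pi\omega)$, with $\omega$ uniform on $[0,1]$, reweighted by $\sech$ of $\tau$ times their sum. Let $S,S',S''$ be independent sums of $r$, $r$ and $L-2r$ independent copies of $\zeta$. The conditional mean of $T_j$ is
\[
\frac{\E\big[\sgn(S)\sgn(S')\sech(\tau(S+S'+S''))\big]}{\E\sech(\tau(S+S'+S''))}.
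\]
The denominator lies in $(0,1]$, so it suffices to show that the numerator is at most $-c_1\tau^2r$.

We have $\sech s=\E e^{is\xi}$, where $\xi$ has density $\frac12\sech(\pi\xi/2)$. Since $\zeta$ is symmetric and has no atoms, the numerator equals
\[
-\E\big[g(\tau\xi)^2\chi(\tau\xi)^{L-2r}\big],\qquad\text{where }g(s):=\E\sin(s|S|),\quad\chi(s):=\E\cos(s\zeta).
\]
As $\chi(s)\ge1-s^2/2$, the quantity in brackets is nonnegative when $|\xi|\le1/\tau$. The event $|\xi|>1/\tau$ contributes at most $Ce^{-1/\tau}$ in absolute value.

From $\E S^2=5r/16$ and $\E S^4\le3r^2$ we get $\E|S|\ge c\sqrt r$ and $\E|S|^3\le Cr^{3/2}$. Hence $|g(s)|\ge c|s|\sqrt r$ whenever $|s|\sqrt r$ is below a small universal constant. Good labels give $\tau^2r\le\tau^2L/2\le1$. So for $|\xi|$ below a small universal constant,
\[
g(\tau\xi)^2\ge c\tau^2r\xi^2,\qquad\chi(\tau\xi)^{L-2r}\ge1-L\tau^2\xi^2/2\ge1/2 .
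\]
The numerator is thus at most $-c\tau^2r+Ce^{-1/\tau}$. Since $\tau\to0$ as $N\to\infty$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}(ii): the $d=1$ case}

Take $\lambda_r:=\frac{c_1}4\min\{1,\tau^2r\}$ in Lemma \ref{lem:test}. For $|z|\le1/2$ we have $(1-z)^{-1}\le1+z+2z^2$. Also $r_j^2\ge n_j(n_j-1)/6$. Given good labels, Lemma \ref{lem:repel} therefore bounds the conditional mean of $(1-\lambda_{r_j}T_j)^{-1}$ by
\[
1-\frac{c_1^2}8\tau^4r_j^2\le1-\alpha\frac{n_j(n_j-1)}{N_j(N_j-1)},\qquad\alpha:=\frac{c_1^2}{384}.
\]
We always have $1/G\le2^M$. By conditional independence, Lemma \ref{lem:sample} and \eqref{eq:bad},
\[
\E_\mu[1/G]\le e^{-s}+2^Me^{-cN^{4/5}},\qquad s:=\frac{\alpha Mk^2}{2N^2}.
\]
Since $e^{-s/2}-e^{-s}\ge\frac s2e^{-s}\ge cN^{-2}e^{-M}$, the right-hand side is at most $e^{-s/2}$ for $N$ large. Now apply \eqref{eq:bodies} with $f=1/G$, and then Lemma \ref{lem:test}. \qed

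\subsection{Proof of Theorem \ref{thm:B}: the lower bound}

Let $\Psi\in\{-1,0,1\}$ be the sign of $\sum_jr_jT_j$, with $\Psi=0$ when the sum vanishes. Given the labels, $\Psi$ is an odd nondecreasing function of the variables $T_j\in\{-1,1\}$ with $r_j\ge1$. By \eqref{eq:positive}, $\E_Q\Psi\ge0$ for every mixture $Q$. In view of \eqref{eq:bodies}, it suffices to prove that
\begin{equation}\label{eq:Psi}
\E_\mu\Psi\le-c\min\Big\{1,\frac{k^2}N,\frac{k\sqrt M}N\Big\}.
\end{equation}

Condition on good labels. If $r:=(r_j)$ vanishes then $\Psi=0$. Otherwise put $b_j:=r_j\min\{c_1\tau^2,1/(4|r|)\}$, so that the Euclidean norm of $b$ is at most $1/4$. By Lemma \ref{lem:repel} and monotonicity, the conditional mean of $\Psi$ can only increase if we raise the mean of $T_j$ to $-b_j$. The resulting law has density
\[
\prod_j(1-b_j\epsilon_j)=1-\langle b,\epsilon\rangle+\varrho(\epsilon)
\]
with respect to uniform signs $\epsilon$, where $\E\varrho^2=\prod_j(1+b_j^2)-1-|b|^2\le|b|^4$. Khintchine's inequality $\E|\langle b,\epsilon\rangle|\ge|b|/\sqrt3$ now gives
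\begin{equation}\label{eq:vote}
\E_\mu[\Psi\mid\text{labels}]\le-\E|\langle b,\epsilon\rangle|+|b|^2\le-\frac{|b|}4\le-c\min\{1,\tau^2|r|\}.
\end{equation}

Let $Y:=\sum_j\binom{n_j}2$, so that $|r|^2\ge Y/3$. Condition on good totals $(N_j)$. A given pair of coordinates shares a cell with probability between $c/M$ and $C/M$. Two distinct pairs each do so with probability at most $C/M^2$. Hence $\E Y$ is of order $k^2/M$, and $\E Y^2\le\E Y+Ck^4/M^2$. Since $Y$ is an integer, the Paley--Zygmund inequality shows that
\[
Y\ge c\max\{1,k^2/M\}\quad\text{with probability at least}\quad c\min\{1,k^2/M\}.
\]
Combining this with \eqref{eq:vote} and \eqref{eq:bad}, we obtain
\[
\E_\mu\Psi\le-c\min\Big\{1,\frac{k^2}M\Big\}\min\Big\{1,\frac MN\max\Big\{1,\frac k{\sqrt M}\Big\}\Big\}+e^{-cN^{4/5}}.
\]
The product of the two minima is $k^2/N$ if $k^2\le M$, and $\min\{1,k\sqrt M/N\}$ otherwise. This proves \eqref{eq:Psi}. \qed

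\subsection{Proof of Theorem \ref{thm:A}(ii): the $d\ge2$ case}

Let $\nu$ be the uniform measure on the Euclidean unit ball $\mathbb B\subset\R^d$. A cap of height $h\le1$ has measure of order $h^{(d+1)/2}$ and angular radius of order $\sqrt h$. In particular there is a $c_2=c_2(d)\in(0,1]$ such that halving the height retains at least a proportion $c_2$ of the measure.

Put $b:=c_2/16$, and choose $h$ so that a cap of height $h$ has measure $b/N$. For $N$ large, a packing of the sphere gives at least $cN^{(d-1)/(d+1)}$ disjoint such caps. Take $2M$ of them, centred at unit vectors $\theta_1,\dots,\theta_{2M}$, where $M$ exceeds a large constant depending on $d$. Define
\[
\psi_l(x):=\frac{(\langle x,\theta_l\rangle-1+h)_+}h,\qquad
K:=\Big\{x\in\mathbb B^N:\sum_{i=1}^N\psi_l(x_i)\le1\text{ for }l=1,\dots,2M\Big\}.
\]
This is a permutation invariant convex body; let $\mu$ be its uniform measure. A point of $K$ has at most one coordinate in each of the half-height caps $D_l:=\{x\in\mathbb B:\psi_l(x)>1/2\}$. Let $n$ be the number of coordinates in $\bigcup_lD_l$.

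We first show that $n$ is usually of order $M$. Under $\nu^{\otimes N}$, the number $n_0$ of coordinates in the full caps has mean $2Mb$, so $n_0\le4Mb$ with probability at least $1/2$. Given such an $n_0$, these coordinates lie in distinct caps with probability
\[
\prod_{i<n_0}\Big(1-\frac i{2M}\Big)\ge e^{-n_0^2/(2M)}\ge e^{-8Mb^2}.
\]
In that case the point belongs to $K$. Hence $\nu^{\otimes N}(K)\ge\frac12e^{-8Mb^2}$. Under $\nu^{\otimes N}$ the variable $n$ is binomial with mean at least $2c_2Mb$, so $\int e^{-n}\,\dint\nu^{\otimes N}\le e^{-c_2Mb}$. It follows that
\begin{equation}\label{eq:n}
\E_\mu e^{-n}\le2e^{8Mb^2-c_2Mb}=2e^{-c_2Mb/2}\le e^{-cM}.
\end{equation}

As cells take $A_j:=D_{2j-1}\cup D_{2j}$, with $y=1$ on $D_{2j-1}$ and $y=-1$ on $D_{2j}$. Let $U$ be the number of cells with $N_j=2$. A map which permutes the caps by rotations and fixes the rest of $\mathbb B$ preserves $\nu$. Applied to every coordinate, it preserves $\mu$. So, given $n$, the occupied sets $D_l$ form a uniformly random $n$-element subset of all $2M$ of them. Lemma \ref{lem:sample}, with $\alpha=1-1/e$ and the $M$ pairs $\{2j-1,2j\}$, gives
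\[
\E_\mu[e^{-U}\mid n]\le\exp\Big(-\frac{n(n-1)}{8M}\Big).
\]
By \eqref{eq:n} and Markov's inequality, $n\ge cM$ outside an event of probability $e^{-cM}$, after decreasing $c$. Therefore $\E_\mu e^{-U}\le e^{-cM}$, after decreasing $c$ again.

Finally take $\lambda_r=1/2$ in Lemma \ref{lem:test}. On $K$ we have $T_j=-1$ if $n_j=2$, and $T_j=0$ otherwise. Thus
\[
\frac1G=\prod_{j:N_j=2}\Big(1-\frac13\cdot\frac{n_j(n_j-1)}2\Big).
\]
By Lemma \ref{lem:sample} and Jensen's inequality,
\begin{equation}\label{eq:caps}
\E_\mu[1/G]\le\E_\mu e^{-Uk^2/(6N^2)}\le\big(\E_\mu e^{-U}\big)^{k^2/(6N^2)}\le e^{-cMk^2/N^2}.
\end{equation}
Taking $M$ of order $N^{(d-1)/(d+1)}$ and applying Lemma \ref{lem:test} completes the proof. \qed

\begin{rmk}\label{rmk:r}
The body $K$ is of the kind considered in Theorem \ref{thm:D}(i), with $r=2M$ and $\phi_l$ equal to $\psi_l$ on $\mathbb B$ and to $\infty$ elsewhere. So \eqref{eq:caps} shows that the order $rk^2/N^2$ in that theorem is attained for all even $r$ between $C$ and $cN^{(d-1)/(d+1)}$.
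\end{rmk}

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

We need the following lemma, whose proof follows an idea of Cover and Zhang \cite{CZ}.

\begin{lemma}\label{lem:conv}
A log-concave probability density $f$ on $\R^r$ satisfies $\|f^{*5}\|_\infty\ge5^{-r}(5/6)^{5r}\|f\|_\infty$.
\end{lemma}

\begin{proof}
If $\xi_1,\dots,\xi_5$ are independent with density $f$, then by log-concavity
\[
5^r\|f^{*5}\|_\infty\ge\E f\Big(\frac{\xi_1+\dots+\xi_5}5\Big)\ge\Big(\int f^{6/5}\Big)^5 .
\]
Integrating the inequality $f((5x+x_0)/6)^{6/5}\ge f(x)f(x_0)^{1/5}$ over $x$ gives $\int f^{6/5}\ge(5/6)^rf(x_0)^{1/5}$ for every $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The total variation bound is trivial for $k>N/5$. So we may assume that $m:=\lfloor N/5\rfloor\ge2$, whence $m\ge N/7$. Put $n:=N-4m\ge N/5$.

In case (i), let $\lambda$ be Lebesgue measure on the set where $\phi=(\phi_1,\dots,\phi_r)$ is finite. Define
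\[
v_j(s):=\lambda^{\otimes j}\Big\{x:\sum_{i\le j}\phi(x_i)\le s\Big\},\qquad s\in\R^r,
\]
with the inequality read coordinatewise. This function is finite by the integrability assumption, and log-concave by Pr\'ekopa's theorem \cite{Prekopa}. In case (ii), let $\lambda$ be the law of $Y_1$ and let $v_j$ be the density of $\sum_{i\le j}\phi(Y_i)$. In both cases, for almost every $t$ in case (ii), the point $t$ is interior to $\{v_N>0\}$ and
\begin{equation}\label{eq:marg}
\frac{\dint\mu^{N\to4m}}{\dint\lambda^{\otimes4m}}(x)=\frac{v_n\big(t-\sum_{i\le4m}\phi(x_i)\big)}{v_N(t)}.
\end{equation}

We now choose an inverse temperature. The function
\[
\beta\mapsto\int v_N(s)e^{-\langle\beta,s-t\rangle}\,\dint s
\]
is finite at $\beta=(1,\dots,1)$ in case (i), and at $\beta=0$ in case (ii). It is lower semicontinuous by Fatou's lemma. It tends to infinity with $|\beta|$, because $v_N$ is bounded below near $t$. The set where it is finite is open, because integrable log-concave functions decay exponentially. So it has a minimiser $\beta$, at which its gradient vanishes. In other words, the log-concave probability density $f_N$ proportional to $v_N(s)e^{-\langle\beta,s\rangle}$ has barycentre $t$. Fradelizi's inequality \cite{Fra} then gives
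\begin{equation}\label{eq:fra}
f_N(t)\ge e^{-r}\|f_N\|_\infty .
\end{equation}

By Tonelli's theorem, $Z(\beta):=\int e^{-\langle\beta,\phi\rangle}\dint\lambda$ is finite, and in case (i) all $\beta_l$ are positive. Let $\gamma:=e^{-\langle\beta,\phi\rangle}\lambda/Z(\beta)$ be the Gibbs measure. For $j\in\{n,N\}$ put
\[
f_j(s):=\frac{\omega\,v_j(s)e^{-\langle\beta,s\rangle}}{Z(\beta)^j},
\]
where $\omega:=\beta_1\cdots\beta_r$ in case (i) and $\omega:=1$ in case (ii). Then $f_j$ is the density of $\sum_{i\le j}\phi(\tilde Y_i)+\xi$, where the $\tilde Y_i$ are i.i.d.\ with law $\gamma$. Here $\xi=0$ in case (ii), while in case (i) it is an independent vector of independent exponential variables with rates $\beta_l$.

Since $5n\ge N$, the density $f_n^{*5}$ is the convolution of $f_N$ with a probability measure. Hence $\|f_N\|_\infty\ge\|f_n^{*5}\|_\infty$. By \eqref{eq:marg}, \eqref{eq:fra} and Lemma \ref{lem:conv},
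\[
\frac{\dint\mu^{N\to4m}}{\dint\gamma^{\otimes4m}}(x)=\frac{f_n\big(t-\sum_{i\le4m}\phi(x_i)\big)}{f_N(t)}\le\big(5e(6/5)^5\big)^r\le e^{4r}.
\]
Apply Theorem \ref{thm:C} with $Z$ constant and $W=B$. We obtain
\[
\mathcal R=I(A;B)\le D\big(\mu^{N\to4m}\,\big\|\,\gamma^{\otimes4m}\big)\le4r,
\]
and so $D(\mu^{N\to k}\|\pi^{(k)})\le2rk^2/m^2\le98rk^2/N^2$. Pinsker's inequality gives the total variation bound.
\end{proof}

\section*{Appendix}

We prove \eqref{eq:bracket} for $d\ge4$, with $\eta=1/2$. By \eqref{eq:env} there are constants $a,b>0$, depending only on $d$, such that $g:=\sqrt p/b\le e^{-a|x|}$ for every $p\in\mathcal F_{d,1/2}$. Let $J$ be the least integer with $2^{-J}\le\varepsilon^2$. For $0\le j\le J$ put
\[
\delta_j:=\varepsilon^22^{3j/4}\le2,\qquad R_j:=(1+j)/a .
\]
For $1\le i\le2^j$, the level set $L_{ij}:=\{g\ge i2^{-j}\}$ is a compact convex subset of the ball of radius $R_j$.

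By Bronshtein's theorem \cite{Bro}, the nonempty compact convex subsets of this ball have a $\delta_j$-net in the Hausdorff metric with at most $\exp(C(R_j/\delta_j)^{(d-1)/2})$ elements. Enlarge each element by $\delta_j$, and add the empty set to the family. By Steiner's formula, we may then choose $C_{ij}$ from this family with
\[
L_{ij}\subset C_{ij},\qquad|C_{ij}\setminus L_{ij}|\le CR_j^{d-1}\delta_j .
\]
Define
\[
u_j:=2^{-j}\Big(1+\sum_{i=1}^{2^j}\ind_{C_{ij}}\Big),\qquad v:=\min\{e^{-a|x|},u_0,\dots,u_J\}.
\]
Since $\sum_i\ind_{L_{ij}}=\lfloor2^jg\rfloor$, we have $u_j\ge g$ everywhere, and $u_j-g\le2^{-j}$ outside $\bigcup_i(C_{ij}\setminus L_{ij})$. Thus $0\le v-g\le1$, and
\[
|\{v-g>2^{-j}\}|\le C2^jR_j^{d-1}\delta_j .
\]
Splitting the integral according to the dyadic size of $v-g$, we find
\[
\int(v-g)^2\le2^{-J}\int e^{-a|x|}\,\dint x+\sum_{j=1}^J4^{1-j}\,C2^jR_j^{d-1}\delta_j\le C\varepsilon^2\Big(1+\sum_{j\ge1}R_j^{d-1}2^{-j/4}\Big)\le C\varepsilon^2 .
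\]
So $u:=b^2v^2$ satisfies \eqref{eq:bracket}. The logarithm of the number of possible functions $u$ is at most
\[
C\sum_{j=0}^J2^j\Big(\frac{R_j}{\delta_j}\Big)^{(d-1)/2}\le C\varepsilon^{-(d-1)}\sum_{j\ge0}R_j^{(d-1)/2}\,2^{j(1-3(d-1)/8)}.
\]
The last series converges because $d\ge4$. \qed

\end{document}
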